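# Mukai lattices of abelian varieties and the derived Torelli problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Mukai lattice of a complex abelian variety does not determine its derived category of coherent sheaves. In each dimension $g\ge5$ we construct arbitrarily many principally polarized abelian varieties with Hodge isometric Mukai lattices and pairwise inequivalent derived categories. The isometries are induced by Fourier–Mukai kernels that are invertible in the Grothendieck group, so the noncommutative motives of these varieties are isomorphic as well.

## Introduction

An equivalence between the derived categories of two smooth complex projective varieties acts on their cohomology. This action forgets the grading and the ring structure. It retains the lattice given by topological K-theory, the Mukai pairing, and the decomposition according to $p-q$. These data form the *Mukai lattice*. The derived Torelli problem for a class of varieties asks whether, conversely, two varieties with Hodge isometric Mukai lattices have equivalent derived categories. For K3 surfaces and abelian surfaces the answer is affirmative, by the work of Mukai [9] and Orlov [12] (see [4, Theorem 5.1]).

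For abelian varieties of arbitrary dimension there is another criterion, due to Polishchuk [15] and Orlov [13] (for the twisted case see [8]). It says that $D^b(X)$ is determined by, and determines, the lattice $H_1(X\times\hat X,\mathbb Z)$ with its Hodge structure and hyperbolic quadratic form. The Mukai lattice of $X$ is the spinor module of this quadratic lattice [5], [10]. The derived Torelli problem thus asks whether the spinor module, stripped of the Clifford action, still remembers the quadratic lattice. As far as we know, this has been answered only in dimension at most two.

Here we prove that the answer is negative. For all $g\ge5$ and all $N$ there are $N$ principally polarized abelian varieties of dimension $g$ whose Mukai lattices are Hodge isometric and whose derived categories are pairwise inequivalent (Theorem 5.1). More is true: any two of them are related by a Fourier–Mukai kernel whose convolutions with the adjoint kernel have the class of the diagonal in $K_0$. Consequently no additive invariant, such as algebraic K-theory, distinguishes the categories. If $g\ge6$ and $g\equiv2\pmod4$, the derived Torelli theorem fails even for simple abelian varieties of Picard number one (Theorem 5.2).

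Our Mukai lattice includes the odd cohomology. If only the even part is kept, as is customary for surfaces, we obtain a complete answer: the derived Torelli theorem holds exactly in dimension two (Theorem 5.4). For the full lattice we do not decide the dimensions three and four.

The examples come from abelian varieties whose endomorphism algebra is a definite quaternion algebra $B$. Two groups act on their cohomology: the group of quaternions of norm one, and the group $\mathrm{SL}_2$ of Lefschetz. The first is compact over $\mathbb R$, so it has large class numbers, and in §2 we show that the derived category detects them. In §3 we prove that the two actions are conjugate in the complexified group of Hodge isometries. It then follows from strong approximation that the Mukai lattice does not detect these class numbers. In §4 the resulting isometries are lifted to K-theory, and §5 contains the main theorems.

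Several ingredients have a history. Ideal classes were used to produce coincidences between abelian varieties by Shioda and Mitani [20]. A quaternionic class number is removed by strong approximation in Deligne's theorem on products of supersingular elliptic curves [19]. The conjugating operator belongs to the skew duality of two orthogonal groups [6], and is known in physics as the partial particle–hole transformation of the Hubbard model (see [22]). Geometrically it comes from the exceptional Hodge classes found by Murty [11].

## §1. Mukai lattices and Fourier–Mukai kernels

All varieties are defined over $\mathbb C$, and all equivalences are exact and $\mathbb C$-linear.

Let $X$ be an abelian variety of dimension $g$. Its Todd class is trivial, and the Chern character identifies $K^0_{\rm top}(X)\oplus K^1_{\rm top}(X)$ with $H^*(X,\mathbb Z)=\bigwedge H^1(X,\mathbb Z)$. Let $x\mapsto x^\vee$ be the anti-automorphism of this ring equal to $(-1)^{k(k-1)/2}$ on $H^k$.

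**Definition 1.1.** The *Mukai lattice* $\widetilde H(X)$ is the group $H^*(X,\mathbb Z)$ with the pairing
$$\langle x,y\rangle=\int_X x^\vee\wedge y$$
and with the action of the unit circle on its complexification by $z^{p-q}$ on $H^{p,q}$. A *Hodge isometry* is an isomorphism that preserves the pairing and commutes with this *Hodge circle*.

Taking $z=-1$, we see that a Hodge isometry preserves the even part $\widetilde H^{\rm ev}(X)$ and the odd part. The pairing is unimodular and $(-1)^g$-symmetric. The Künneth isomorphism
$$\widetilde H(X\times Y)\cong\widetilde H(X)\otimes\widetilde H(Y)\tag{1.1}$$
is a Hodge isometry. We write $\varphi^\dagger$ for the adjoint of an operator $\varphi$ with respect to the pairing.

**Lemma 1.2.** *Exterior multiplication by an element of $H^1(X)$ and contraction with an element of $H^1(X)^*$ are self-adjoint.*

*Proof.* For $h\in H^1$ we have $(h\wedge x)^\vee\wedge y=x^\vee\wedge h\wedge y$. For a contraction $\iota$ and $x\in H^k$ we have
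$$\iota(x^\vee\wedge y)=(-1)^{k-1}\bigl((\iota x)^\vee\wedge y-x^\vee\wedge\iota y\bigr),$$
and the left side has no component of top degree. ∎

Let $X,Y$ be abelian varieties of the same dimension $g$. An object $\mathcal P\in D^b(X\times Y)$ is the kernel of a functor $D^b(X)\to D^b(Y)$. Both adjoints of this functor have as their kernel the transpose $\mathcal P^\dagger$ of $\mathcal P^\vee[g]$. Convolution of kernels and the operation $\dagger$ pass to Grothendieck groups. We write convolution as a product and denote the class $[\mathcal O_\Delta]$ by $1$. Then $(QP)^\dagger=P^\dagger Q^\dagger$ and $P^{\dagger\dagger}=P$.

A class $P\in K_0(X\times Y)$ defines a map
$$P^H\colon\widetilde H(X)\to\widetilde H(Y),\qquad P^H(x)=\mathrm{pr}_{Y*}\bigl(\mathrm{ch}(P)\wedge\mathrm{pr}_X^*x\bigr).$$
It commutes with the Hodge circle, and $(QP)^H=Q^HP^H$, $(P^\dagger)^H=(P^H)^\dagger$.

**Definition 1.3.** A class $P\in K_0(X\times Y)$ is *unitary* if $P^\dagger P=1$ and $PP^\dagger=1$.

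The kernel of an equivalence has a unitary class, and every unitary class induces a Hodge isometry of Mukai lattices.

We rely on two known theorems. The lattice $H_1(X\times\hat X,\mathbb Z)=H_1(X,\mathbb Z)\oplus H_1(X,\mathbb Z)^*$ carries the form $Q_X((x,l),(y,m))=l(y)+m(x)$.

**Theorem 1.4** ([13, Theorem 2.19 and Proposition 2.21]). *If $D^b(X)\simeq D^b(Y)$ for abelian varieties $X,Y$, then there is an isomorphism $X\times\hat X\to Y\times\hat Y$ whose action on $H_1$ takes $Q_X$ to $Q_Y$.*

Let $\mathbb A_f$ be the ring of finite adeles of $\mathbb Q$.

**Theorem 1.5** (strong approximation, [14, Theorem 7.12]). *Let $\mathbf H$ be a simply connected semisimple group over $\mathbb Q$. Suppose that each of its $\mathbb Q$-simple factors has a non-compact group of real points. Then $\mathbf H(\mathbb Q)$ is dense in $\mathbf H(\mathbb A_f)$.*

## §2. Derived categories of abelian varieties with quaternionic multiplication

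Let $B$ be a definite quaternion algebra over $\mathbb Q$. A non-degenerate skew-Hermitian matrix $\tau\in M_n(B)$ defines a family of polarized abelian varieties of dimension $2n$ with multiplication by $B$.

**Proposition 2.1** ([18, Theorem 5]; see [3, §9.9]). *Suppose that $n\ge3$, or that $n=2$ and the reduced norm of $\tau$ is not a square. Then a very general member of this family has endomorphism algebra $B$.*

We take for $B$ the algebra with generators $i,j$ and relations $i^2=-3$, $j^2=-1$, $ij=-ji$. The matrix $\tau=\mathrm{diag}(i,j,\dots,j)$ has reduced norm $3$. Every complex abelian variety is isogenous to a principally polarized one. Hence for each $n\ge2$ we can fix a principally polarized abelian variety $(A,\theta)$ of dimension $2n$ such that $B$ is the algebra of Hodge endomorphisms of
$$H=H^1(A,\mathbb Q).$$

We regard $\theta$ as an element of $\bigwedge^2H$ and denote by $\psi$ the dual symplectic form on $H$. The only positive involution of $B$ is the conjugation, so $\psi(bx,y)=\psi(x,\bar by)$. In particular $A$ is simple and has Picard number one. The algebraic group $\mathbf B^1$ of quaternions of norm one preserves $\psi$ and $\theta$.

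Each lattice $\Gamma\subset H$ is the first cohomology group of an abelian variety $A_\Gamma$ isogenous to $A$. We call $\Gamma$ *principal* if it is self-dual for $\psi$. In this case $\theta$ is a principal polarization of $A_\Gamma$, and $\theta^{2n}/(2n)!$ is the class of a point. Therefore the Mukai lattices of all these varieties lie in one space with one pairing:
$$\widetilde H(A_\Gamma)=\bigwedge\Gamma\ \subset\ S:=\bigwedge H.\tag{2.1}$$

**Proposition 2.2.** *Let $\Gamma,\Gamma'$ be principal lattices, and let $Y$ be an abelian variety, possibly zero, with $\mathrm{Hom}(A,Y)=0$. If $D^b(A_\Gamma\times Y)\simeq D^b(A_{\Gamma'}\times Y)$, then $\Gamma'=b\Gamma$ for some $b\in B^\times$.*

*Proof.* Since $A$ and $Y$ have no common isogeny factor, the isomorphism given by Theorem 1.4 restricts to an isomorphism $A_\Gamma\times\hat A_\Gamma\to A_{\Gamma'}\times\hat A_{\Gamma'}$ preserving the forms $Q$. Using $\psi$, we identify $H_1(A_\Gamma\times\hat A_\Gamma,\mathbb Z)=\Gamma^*\oplus\Gamma$ with $\Gamma\otimes\mathbb Z^2$. This respects the Hodge circle and turns $Q$ into the tensor product of $\psi$ and a unimodular alternating form on $\mathbb Z^2$. We obtain an element $f\in B\otimes M_2(\mathbb Q)$ with
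$$f(\Gamma\otimes\mathbb Z^2)=\Gamma'\otimes\mathbb Z^2,\qquad f^\star f=1,$$
where $\star$ is the tensor product of the conjugation on $B$ and the adjugation on $M_2(\mathbb Q)$.

Conjugation by $f$ preserves the Lie algebra of $\star$-skew elements. This Lie algebra is
$$(B_0\otimes1)\oplus(1\otimes\mathfrak{sl}_2(\mathbb Q)),$$
where $B_0$ is the space of quaternions of trace zero. Its two simple ideals cannot be interchanged, because only the second contains non-zero nilpotent elements. So $f$ normalizes the subalgebras $B\otimes1$ and $1\otimes M_2(\mathbb Q)$ that they generate.

By the Skolem–Noether theorem, $f=b\otimes m$ with $b\in B^\times$ and $m\in\mathrm{GL}_2(\mathbb Q)$. Thus $b\Gamma\otimes m\mathbb Z^2=\Gamma'\otimes\mathbb Z^2$. Applying a coordinate function to the second factor, we get $\Gamma'=cb\Gamma$ for some $c\in\mathbb Q^\times$. ∎

The group $\mathbf B^1(\mathbb A_f)$ acts on principal lattices through their completions.

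**Proposition 2.3.** *For every $N$ there are an odd prime $\ell$ and $N$ principal lattices that lie in one orbit of $\mathbf B^1(\mathbb Q_\ell)$ and in pairwise distinct orbits of $B^\times$.*

*Proof.* Put $\Gamma_A=H^1(A,\mathbb Z)$, and let $\mathfrak o\subset B$ be the order preserving $\Gamma_A$. The group $\mathfrak o^\times$ is finite because $B$ is definite. Choose an odd prime $\ell$ with $\ell^2\ge N|\mathfrak o^\times|$ and $\mathfrak o\otimes\mathbb Z_\ell\cong M_2(\mathbb Z_\ell)$.

Then $\Gamma_A\otimes\mathbb Z_\ell=W_\ell\otimes\mathbb Z_\ell^2$, where $W_\ell$ is free of rank $2n$ and $\mathfrak o$ acts on the second factor. Being invariant under $\mathrm{SL}_2(\mathbb Z_\ell)$, the form $\psi$ is the product of a unimodular symmetric form on $W_\ell$ and the determinant on $\mathbb Z_\ell^2$. Let $e_1,\dots,e_{2n}$ be an orthogonal basis of $W_\ell$, and let $u,v$ be the standard basis of $\mathbb Z_\ell^2$.

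For $0\le a<\ell^2$ let $M_a$ be the $\mathbb Z_\ell$-span of $\ell u$ and $\ell^{-1}(v+au)$. Define $\Gamma_a$ to be the lattice that agrees with $\Gamma_A$ away from $\ell$ and satisfies
$$\Gamma_a\otimes\mathbb Z_\ell=(e_1\otimes M_a)\oplus\bigoplus_{k\ge2}(e_k\otimes\mathbb Z_\ell^2).$$
These are $\ell^2$ distinct principal lattices. The element $u\mapsto u$, $v\mapsto v+au$ of $\mathbf B^1(\mathbb Q_\ell)$ takes $\Gamma_0$ to $\Gamma_a$.

Suppose that $b\Gamma_a=\Gamma_{a'}$ with $b\in B^\times$. Comparing the summands with $k=2$ gives $b\mathbb Z_\ell^2=\mathbb Z_\ell^2$. Hence $b\Gamma_A=\Gamma_A$, that is, $b\in\mathfrak o^\times$. So an orbit of $B^\times$ contains at most $|\mathfrak o^\times|$ of the lattices $\Gamma_a$. ∎

## §3. The group of Hodge isometries

Write $H_{\mathbb C}=W\otimes\mathbb C^2$, where $\dim W=2n$ and $B_{\mathbb C}=M_2(\mathbb C)$ acts on the second factor. As above, $\psi$ comes from a non-degenerate symmetric form on $W$. After scaling this form, an orthonormal basis $e_k$ gives a basis $x_k=e_k\otimes u$, $y_k=e_k\otimes v$ of $H_{\mathbb C}$ with
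$$\theta=\sum_{k=1}^{2n}x_k\wedge y_k.$$

The $B$-linear automorphisms of $H$ preserving $\psi$ form an algebraic group $\mathbf O$ over $\mathbb Q$ with $\mathbf O(\mathbb C)=\mathrm O(W)$. Its identity component $\mathbf O^0$ acts on $S$ by isometries. Put
$$\mathcal C=\mathrm{End}_{\mathbf O^0}(S).$$
This is a semisimple $\mathbb Q$-algebra stable under $\dagger$. The Hodge circle is connected, commutes with $B$ and preserves $\psi$, so it lies in $\mathrm{SO}(W)$. Hence it commutes with $\mathcal C$.

Let $\rho(b)=\bigwedge b$ be the action of $\mathbf B^1$ on $S$. We use the symbols $x_k,y_k$ also for the operators of exterior multiplication, and $\partial_{x_k},\partial_{y_k}$ for the dual contractions. The complexified Lie algebra $\mathfrak s_1$ of $\rho(\mathbf B^1)$ is generated by $\sum x_k\partial_{y_k}$ and $\sum y_k\partial_{x_k}$.

The Lefschetz operators
$$L=\sum x_ky_k,\qquad\Lambda=\sum\partial_{y_k}\partial_{x_k}$$
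are rational and generate a second copy $\mathfrak s_2$ of $\mathfrak{sl}_2(\mathbb C)$. They define a representation $\lambda$ of $\mathrm{SL}_2$ on $S$ over $\mathbb Q$. The element
$$\delta(c):=\lambda\bigl(\mathrm{diag}(c,c^{-1})\bigr)$$
acts on $\bigwedge^kH$ by $c^{k-2n}$.

**Lemma 3.1.** *The operator*
$$\sigma=(y_1-\partial_{y_1})(y_2-\partial_{y_2})\cdots(y_{2n}-\partial_{y_{2n}})$$
*on $S_{\mathbb C}$ has the following properties.*

a) *$\sigma^\dagger\sigma=1$.*

b) *$r\sigma r^{-1}=\det(r)\,\sigma$ for $r\in\mathrm O(W)$. In particular, $\sigma\in\mathcal C_{\mathbb C}$.*

c) *$\sigma\mathfrak s_1\sigma^{-1}=\mathfrak s_2$.*

*Proof.* The operators $c_k=y_k-\partial_{y_k}$ anticommute with each other and satisfy $c_k^2=-1$. They are self-adjoint by Lemma 1.2. Hence $\sigma^\dagger\sigma=(-1)^{2n}=1$.

The linear map $e_k\mapsto c_k$ is $\mathrm O(W)$-equivariant, and $\sigma$ is the antisymmetrized product of the $c_k$. This gives b).

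Conjugation by $c_k$ sends $y_k$ to $-\partial_{y_k}$ and $\partial_{y_k}$ to $-y_k$. It changes the sign of all the other basic multiplications and contractions. Since $2n$ is even, conjugation by $\sigma$ fixes $x_k$ and $\partial_{x_k}$ and interchanges $y_k$ with $\partial_{y_k}$. It therefore takes the two generators of $\mathfrak s_1$ to $L$ and $\Lambda$. ∎

Fix an elliptic curve $E$ with complex multiplication by a field $K$. The algebra $R=\mathbb Q\times K\times\mathbb Q$ acts factorwise on $H^0(E,\mathbb Q)\oplus H^1(E,\mathbb Q)\oplus H^2(E,\mathbb Q)$ and commutes with the Hodge circle. The involution $\dagger$ interchanges the two factors $\mathbb Q$ and is complex conjugation on $K$.

We treat three cases together. In each we specify a space $T$ and an algebra $\mathcal A\subset\mathrm{End}(T)$:

- **(I)** $T=S\otimes H^*(E,\mathbb Q)$ and $\mathcal A=\mathcal C\otimes R$;
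- **(II)** $T=S$ and $\mathcal A=\mathcal C$, where $n$ is assumed odd;
- **(III)** $T=S^{\rm ev}$ and $\mathcal A=\mathrm{End}_{\mathbf O^0}(S^{\rm ev})$.

Let $\mathbf G$ be the algebraic group over $\mathbb Q$ defined in $\mathcal A$ by the equation $\gamma^\dagger\gamma=1$, and let $\mathfrak g$ be its Lie algebra. The elements of $\mathbf G(\mathbb Q)$ are rational Hodge isometries of $T$.

In all three cases $\mathcal C$ acts on $T$ through $\mathcal A$. By Lemma 3.1 we may regard $\sigma$ as an element of $\mathbf G(\mathbb C)$, the algebras $\mathfrak s_1,\mathfrak s_2$ as subalgebras of $\mathfrak g_{\mathbb C}$, and $\rho,\lambda$ as homomorphisms to $\mathbf G$.

**Lemma 3.2.** *The Lie algebra $\mathfrak g$ is reductive. If $\mathfrak s_1$ has non-zero projection to a simple ideal of $\mathfrak g_{\mathbb C}$, then so has $\mathfrak s_2$.*

*Proof.* In case (I) the involution permutes the four factors of $R_{\mathbb C}=\mathbb C^4$ freely. Hence $\mathbf G(\mathbb C)\cong\mathcal C_{\mathbb C}^\times\times\mathcal C_{\mathbb C}^\times$ is a product of general linear groups.

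In cases (II) and (III) write $T_{\mathbb C}=\bigoplus_V V\otimes M_V$, where $V$ runs over the irreducible representations of $\mathrm{SO}(W)$. The group $\mathbf G(\mathbb C)$ is again a direct product. Each pair $\{V,V^*\}$ with $V\not\cong V^*$ contributes a factor $\mathrm{GL}(M_V)$. Each self-dual $V$ contributes the isometry group of a non-degenerate symmetric or alternating form on $M_V$. So $\mathfrak g$ is reductive in all cases.

Suppose that $\mathfrak s_1$ has non-zero projection and $\mathfrak s_2$ has zero projection to a simple ideal $\mathfrak a$. By Lemma 3.1, $\mathfrak s_2$ has non-zero projection to $\mathfrak b=\sigma\mathfrak a\sigma^{-1}$, so $\mathfrak b\ne\mathfrak a$. Conjugation by $\sigma$ preserves each of the factors listed above, and the only such factor with two simple ideals is $\mathrm O_4$. This excludes case (I).

In the other cases we get $\mathfrak a\oplus\mathfrak b=\mathfrak{so}(M)$, where $M=M_V$ is four-dimensional and $V$ is self-dual. Since $\sigma$ interchanges $\mathfrak a$ and $\mathfrak b$, the algebra $\mathfrak s_1$ has zero projection to $\mathfrak b$. Thus the images of $\mathfrak s_1$ and $\mathfrak s_2$ in $\mathfrak{so}(M)$ are exactly $\mathfrak a$ and $\mathfrak b$.

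It follows that $M$ is a sum of two copies of the standard representation of $\mathbf B^1(\mathbb C)=\mathrm{SL}_2(\mathbb C)$. So $\rho(-1)$ acts on $M$ by $-1$. But $\rho(-1)$ is the identity on $S^{\rm ev}$. This excludes case (III).

In case (II) take a reflection $r\in\mathrm O(W)$. Twisting an irreducible representation of $\mathrm{SO}_{2n}$ by $r$ changes the sign of the last coordinate of its highest weight. For odd $n$, passing to the dual has the same effect. As $V$ is self-dual, $r$ preserves $V\otimes M$ and acts there as $r_V\otimes r_M$, with $r_V$ and $r_M$ invertible.

Now $r$ commutes with $\mathfrak s_1$ and anticommutes with $\sigma$, so it also commutes with $\mathfrak s_2$. Hence $r_M$ commutes with $\mathfrak{so}(M)$ and is a scalar. This is impossible, because $r_M$ anticommutes with the action of $\sigma$ on $M$. ∎

**Proposition 3.3.** *In each of the three cases, the closure of $\mathbf G(\mathbb Q)$ in $\mathbf G(\mathbb A_f)$ contains $\rho(\mathbf B^1(\mathbb A_f))$ and $\lambda(\mathrm{SL}_2(\mathbb A_f))$.*

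*Proof.* Let $\mathfrak h$ be the sum of those simple ideals of the $\mathbb Q$-Lie algebra $\mathfrak g$ to which $L$ has non-zero projection. The algebras $\mathfrak s_1,\mathfrak s_2$ lie in the semisimple part of $\mathfrak g_{\mathbb C}$, and a homomorphism from $\mathfrak s_2$ that kills $L$ is zero. Hence $\mathfrak s_2\subset\mathfrak h_{\mathbb C}$. By Lemma 3.2, also $\mathfrak s_1\subset\mathfrak h_{\mathbb C}$.

Let $\mathbf H$ be the simply connected semisimple group over $\mathbb Q$ with Lie algebra $\mathfrak h$. It has a natural homomorphism to $\mathbf G$. The groups $\mathbf B^1$ and $\mathrm{SL}_2$ are semisimple and simply connected, so $\rho$ and $\lambda$ factor through $\mathbf H$ over $\mathbb Q$.

Each simple ideal of $\mathfrak h$ contains a non-zero nilpotent element, namely the projection of $L$. So no $\mathbb Q$-simple factor of $\mathbf H$ is compact over $\mathbb R$. It remains to apply Theorem 1.5. ∎

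**Corollary 3.4.** *Let $\Gamma$ be a principal lattice and $\Gamma'=t\Gamma$, where $t\in\mathbf B^1(\mathbb A_f)$. Then there are Hodge isometries*
$$\widetilde H(A_\Gamma\times E)\cong\widetilde H(A_{\Gamma'}\times E),\qquad\widetilde H^{\rm ev}(A_\Gamma)\cong\widetilde H^{\rm ev}(A_{\Gamma'}).$$
*If $n$ is odd, there is also a Hodge isometry $\widetilde H(A_\Gamma)\cong\widetilde H(A_{\Gamma'})$.*

*Proof.* By (1.1) and (2.1), each of these pairs consists of two lattices $Z,Z'$ in the corresponding space $T$, and $Z'=\rho(t)Z$. The stabilizer $\mathcal U$ of $Z$ in $\mathbf G(\mathbb A_f)$ is open. By Proposition 3.3 the coset $\rho(t)\,\mathcal U$ contains an element $\gamma\in\mathbf G(\mathbb Q)$, and then $\gamma Z=Z'$. ∎

## §4. Unitary classes in the Grothendieck group

In this section $n=2$ and we are in case (I). We show that the isometry of Corollary 3.4 can be chosen to come from a unitary class.

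An abelian fourfold with an action of an imaginary quadratic field $F$ is of *Weil type* if the subspace $\bigwedge_F^4H^1$ of its fourth rational cohomology group consists of Hodge classes.

**Theorem 4.1** (Schoen [17]). *For an abelian fourfold of Weil type with $F=\mathbb Q(\sqrt{-3})$, these Hodge classes are algebraic.*

This is proved in [17] for a general member of each polarized family, and extends to all members by specialization.

**Lemma 4.2.** *Let $\Gamma,\Gamma'$ be principal lattices, $X=A_\Gamma\times E$ and $X'=A_{\Gamma'}\times E$. Then every element of $\mathcal A=\mathcal C\otimes R$ has the form $P^H$ with $P\in K_0(X\times X')\otimes\mathbb Q$.*

*Proof.* We must show that the elements of $\mathcal A$ are given by algebraic correspondences. This is clear for $R$, and the property does not depend on the lattices. So it suffices to prove that the $\mathrm{SO}(W)$-invariants in
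$$H^*(A\times A,\mathbb C)=\bigwedge(W\otimes\mathbb C^4)$$
are spanned by algebraic classes.

By the first fundamental theorem of invariant theory, the tensor invariants of $\mathrm{SO}(W)$ are generated by the symmetric form and the determinant. Hence our algebra of invariants is generated by its part of degree two and by the lines
$$\omega(z)=\textstyle\bigwedge^4(W\otimes z),\qquad 0\ne z\in\mathbb C^4.$$
The part of degree two is spanned by rational Hodge classes, hence by divisors.

Let $z_0\in\mathbb C^2$ be an eigenvector of $i\in B$. The line $\bigwedge^4(W\otimes z_0)$ and its complex conjugate span the complexification of $\bigwedge^4_FH$, where $F=\mathbb Q[i]\cong\mathbb Q(\sqrt{-3})$. They are fixed by $\mathrm{SO}(W)$, so they have type $(2,2)$. By Theorem 4.1 they lie in the span of algebraic classes.

Pulling back along homomorphisms $A\times A\to A$, we see that the same holds for $\omega(b_1z_0,b_2z_0)$ with $b_1,b_2\in B$. The vectors $(b_1z_0,b_2z_0)$ are Zariski dense in $\mathbb C^4$, so it holds for every $\omega(z)$. ∎

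**Lemma 4.3.** *Let $f\colon Y'\to Y$ be an isogeny of degree $d$, and let $F\in K_0(Y\times Y')$ be the class of the kernel of the functor $f^*$. Then $FF^\dagger-d$ and $F^\dagger F-d$ are killed by $2$. They vanish if $d$ is odd.*

*Proof.* Let $D$ be a subgroup of order $d$ in an abelian variety, and put $\zeta_D=\sum_{a\in D}([a]-[0])$. Push-forward under multiplication by $d$ kills $\zeta_D$, and it is bijective on $\mathrm{CH}_0\otimes\mathbb Q$ by [2]. So $\zeta_D$ is a torsion class. By Roitman's theorem [16], the Albanese map is injective on such classes. The image of $\zeta_D$ is the sum of the elements of $D$. Hence $2\zeta_D=0$, and $\zeta_D=0$ for odd $d$.

The class $FF^\dagger$ is the sum of the graphs of translations by the points of $\ker f$. So $FF^\dagger-d$ is the pull-back of the K-class of $\zeta_{\ker f}$ under the difference map. The class $F^\dagger F$ is that of the sheaf $f_*\mathcal O_{Y'}$ placed on the diagonal. This sheaf is the sum of the line bundles parametrized by $\ker\hat f$. So $F^\dagger F-d$ is obtained from $\zeta_{\ker\hat f}$ by the Fourier transform and the diagonal embedding. ∎

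We also use Kimura's nilpotence theorem ([7, Proposition 7.5], [1, Proposition 9.1.14]): the homologically trivial endomorphisms of a finite-dimensional rational Chow motive form a nilpotent ideal. Finite sums of Tate twists of the motive of an abelian variety are finite-dimensional [7].

**Lemma 4.4.** *For an abelian variety $Y$ there is an integer $k\ge1$ such that $\nu^k$ is a torsion element whenever $\nu\in K_0(Y\times Y)$ and $\nu^H=0$.*

*Proof.* Put $g=\dim Y$. The Chern character identifies $K_0(Y\times Y)\otimes\mathbb Q$ with the ring of rational Chow correspondences. Write $\mathrm{ch}(\nu)=\sum\nu_a$, where $\nu_a$ has codimension $g+a$.

The matrix $(\nu_{b-a})$ defines a homologically trivial endomorphism of the motive $\bigoplus_{|a|\le g}h(Y)(a)$. Its $k$-th power is zero for some $k$ independent of $\nu$. Correspondences of degree outside $[-g,g]$ vanish, so the column $a=0$ of this power consists of the components of $\mathrm{ch}(\nu^k)$. ∎

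**Proposition 4.5.** *Let $\Gamma$ be a principal lattice, $\ell$ an odd prime, and $\Gamma'=t\Gamma$ with $t\in\mathbf B^1(\mathbb Q_\ell)$. Put $X=A_\Gamma\times E$ and $X'=A_{\Gamma'}\times E$. Then $K_0(X\times X')$ contains a unitary class.*

*Proof.* *Step* 1. We first construct a unitary class at each prime. A non-zero element $b\in B$ with $b\Gamma\subset\Gamma'$ defines an isogeny $X'\to X$ which is the identity on $E$. Its degree is $\det(b|_H)=(b\bar b)^4$. Let $F_b$ be the class attached to this isogeny in Lemma 4.3, so that $F_b^H=\bigwedge b\otimes1$.

Choose a power $c_0$ of $\ell$ with $c_0\Gamma\subset\Gamma'$. The group $\mathbf B^1$ is a quadric with a rational point, so $\mathbf B^1(\mathbb Q)$ is dense in $\mathbf B^1(\mathbb Q_\ell)$. Choose $b_1\in\mathbf B^1(\mathbb Q)$ such that $b_1\Gamma$ and $\Gamma'$ agree at $\ell$. Then choose an integer $c_1$ prime to $\ell$ with $c_1b_1\Gamma\subset\Gamma'$. Define $U_p\in K_0(X\times X')\otimes\mathbb Z_p$ by
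$$U_p=c_0^{-4}F_{c_0}\quad(p\ne\ell),\qquad U_\ell=c_1^{-4}F_{c_1b_1}.$$

Since $\ell$ is odd, Lemma 4.3 gives $U_p^\dagger U_p=1$ and $U_pU_p^\dagger=1$ for every $p$. Moreover, $U_p^H=\delta(c_0)$ for $p\ne\ell$, and $U_\ell^H=\delta(c_1)\rho(b_1)$. By Proposition 3.3, the adele $(U_p^H)_p$ lies in the closure of $\mathbf G(\mathbb Q)$.

*Step* 2. By Lemma 4.2 there is a finitely generated subgroup $\mathcal M\subset K_0(X\times X')$ that contains $F_{c_0}$ and $F_{c_1b_1}$, and whose image $\mathcal M^H$ is a full lattice in $\mathcal A$. Let $\mathcal N\subset K_0(X\times X)$ be the subgroup generated by $1$ and the products $P_1^\dagger P_2$ with $P_1,P_2\in\mathcal M$. Define $\mathcal N'\subset K_0(X'\times X')$ in the same way, using the products $P_1P_2^\dagger$.

Choose $k$ satisfying Lemma 4.4 for both $X$ and $X'$. The groups $\mathcal N^k\supset\mathcal N$ and $\mathcal N'^k\supset\mathcal N'$ spanned by $k$-fold products are finitely generated. Let $m\ge1$ be an integer killing their torsion subgroups.

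By the Chinese remainder theorem there is $P_0\in\mathcal M$ with $P_0-U_p\in4m\,\mathcal M\otimes\mathbb Z_p$ for all $p$. By Step 1 there is $\gamma\in\mathbf G(\mathbb Q)$ with
$$\gamma-U_p^H\in4m\,\mathcal M^H\otimes\mathbb Z_p\qquad\text{for all }p.$$
Then $\gamma-P_0^H\in4m\,\mathcal M^H$. So $\gamma=P^H$ for some $P\in P_0+4m\,\mathcal M$.

*Step* 3. The class $P$ is congruent to $U_p$ modulo $4m\,\mathcal M\otimes\mathbb Z_p$. Hence $P^\dagger P-1\in4m\,\mathcal N\otimes\mathbb Z_p$ for all $p$, and therefore
$$P^\dagger P=1+4m\nu,\qquad\nu\in\mathcal N.$$
We have $\nu^H=0$ because $\gamma^\dagger\gamma=1$. Thus $\nu^k$ is a torsion element of $\mathcal N^k$. So is $\nu-\nu^\dagger$, because $P^\dagger P$ is self-adjoint. By the choice of $m$, the element $\varepsilon=m\nu$ satisfies $\varepsilon^k=0$ and $\varepsilon^\dagger=\varepsilon$.

In particular $P^\dagger P$ is invertible. The same argument applies to $PP^\dagger$, so $P$ is invertible.

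The power series $(1+4z)^{-1/2}$ has integer coefficients. Substituting $\varepsilon$ into it, we get a class $s$ with $s^\dagger=s$ and $s(1+4\varepsilon)s=1$. The class $Ps$ is invertible and satisfies $(Ps)^\dagger(Ps)=1$. It is therefore unitary. ∎

## §5. The derived Torelli problem

We now combine the results of the three preceding sections.

**Theorem 5.1.** *For all $g\ge5$ and $N\ge2$ there are principally polarized abelian varieties $X_1,\dots,X_N$ of dimension $g$ with the following properties.*

a) *The categories $D^b(X_a)$ are pairwise inequivalent.*

b) *For all $a,b$ there is an object $\mathcal P\in D^b(X_a\times X_b)$ whose class is unitary.*

*In particular, the Mukai lattices $\widetilde H(X_a)$ are all Hodge isometric.*

*Proof.* Take $n=2$, and let $\Gamma_1,\dots,\Gamma_N$ be lattices as in Proposition 2.3. Put $X_a=A_{\Gamma_a}\times E^{g-4}$. Since $A$ is a simple fourfold, $\mathrm{Hom}(A,E)=0$, and a) follows from Proposition 2.2.

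For $g=5$, a unitary class exists by Proposition 4.5. For larger $g$ we take its exterior product with the class of the diagonal of $E^{g-5}$. Every element of $K_0$ is the class of an object of the derived category, which gives b). ∎

The group $K_0(X\times Y)$ is the group of morphisms between the integral noncommutative motives of $X$ and $Y$, and every additive invariant factors through these motives [21]. So the functor with kernel $\mathcal P$ induces an isomorphism on every additive invariant, for instance on all the groups $K_i$. On $K_0$ it preserves the Euler form. The assertion about Mukai lattices alone follows from Corollary 3.4 and (1.1), and does not need §4.

**Theorem 5.2.** *Let $g\ge6$ and $g\equiv2\pmod4$. For every $N$ there are $N$ simple principally polarized abelian varieties of dimension $g$ and Picard number one whose Mukai lattices are Hodge isometric and whose derived categories are pairwise inequivalent.*

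*Proof.* Take $n=g/2$, which is odd, and the varieties $A_\Gamma$ for the lattices of Proposition 2.3. Apply Corollary 3.4, and Proposition 2.2 with $Y=0$. ∎

We finish with the even part of the Mukai lattice. In dimension three an elementary example suffices.

**Example 5.3.** Let $\mathfrak r=\mathbb Z[\sqrt{-5}]$, and let $\mathfrak p=(2,1+\sqrt{-5})$. This ideal is not principal, and $\mathfrak p^2=2\mathfrak r$. Put $C=\mathbb C/\mathfrak r$ and $C'=\mathbb C/\mathfrak p$. Since $\mathfrak p\oplus\mathfrak p\cong\mathfrak r\oplus\mathfrak r$, we have $C^2\cong C'^2$ (compare [20]).

Write $J=H^1(C,\mathbb Z)^{\otimes2}$ and $J'=H^1(C',\mathbb Z)^{\otimes2}$. Comparing $H^2(C^2,\mathbb Z)$ with $H^2(C'^2,\mathbb Z)$, we get an isomorphism of Hodge structures $J\oplus\mathbb Z(-1)^2\cong J'\oplus\mathbb Z(-1)^2$. Applying it three times gives
$$H^2(C^3,\mathbb Z)=J^3\oplus\mathbb Z(-1)^3\ \cong\ J'^3\oplus\mathbb Z(-1)^3=H^2(C'^3,\mathbb Z).$$
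On a threefold, $H^0\oplus H^2$ and $H^4\oplus H^6$ are isotropic and dual to each other under the Mukai pairing. So this isomorphism extends to a Hodge isometry $\widetilde H^{\rm ev}(C^3)\cong\widetilde H^{\rm ev}(C'^3)$.

On the other hand, the full Mukai lattice determines the group of periods of a holomorphic three-form up to homothety. This group is $\mathfrak r$ for $C^3$ and $\mathfrak p^3=2\mathfrak p$ for $C'^3$. Hence $D^b(C^3)\not\simeq D^b(C'^3)$.

**Theorem 5.4.** *Let $g\ge1$. The Hodge isometry class of $\widetilde H^{\rm ev}(X)$ determines $D^b(X)$ for all abelian varieties $X$ of dimension $g$ if and only if $g=2$.*

*Proof.* For $g=2$ this is the theorem of Mukai and Orlov [4, Theorem 5.1]. All elliptic curves have the same even lattice, while derived equivalent elliptic curves have the same $H^1$ and are isomorphic. The case $g=3$ is Example 5.3. For $g=4$ take $n=2$ and apply Propositions 2.2 and 2.3 and Corollary 3.4. The case $g\ge5$ follows from Theorem 5.1. ∎
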